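\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}

\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{int}

\title[Carnot groups with purely $C^1_H$-unrectifiable curves]{The Carnot groups that contain a Lipschitz curve purely unrectifiable by smooth horizontal curves}
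\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We characterize the Carnot groups in which some nonconstant Lipschitz curve is purely $C^1_H$ 1-unrectifiable. Such a curve exists precisely when some nonzero horizontal subspace $W$ is spanned by vectors that are not pliable along $W$, and we make this condition algebraic in step at most 4. We also prove that Lipschitz and $C^1_H$ 1-rectifiability agree if and only if the $C^1_H$-Lusin property holds, if and only if the group is pliable. Finally, in every group that has the Cartan group as a quotient, we construct a bi-Lipschitz curve that meets each regular $C^1$ horizontal curve in a finite set.
\end{abstract}

\maketitle

\section{Introduction}

A subset of a metric space is \emph{1-rectifiable} if $\cH^1$-almost all of it lies on countably many Lipschitz images of subsets of $\bbR$, where $\cH^1$ is the 1-dimensional Hausdorff measure. In $\bbR^n$ one may use $C^1$ curves instead, because a Lipschitz curve agrees with a $C^1$ curve outside a set of arbitrarily small measure \cite[Theorem~3.1.16]{Fed69}.

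In a Carnot group $\bbG$ with horizontal layer $V_1$, the natural smooth curves are the $C^1$ horizontal curves, or \emph{$C^1_H$ curves}. If Lipschitz curves can be approximated by them in the sense above, $\bbG$ is said to have the \emph{$C^1_H$-Lusin property}. This is the case in the Heisenberg groups \cite{Spe16,Zim18} and in all groups of step 2 \cite{LS16}. Juillet and Sigalotti \cite{JS17} call a vector $X\in V_1$ \emph{pliable} if, roughly, the $C^1_H$ curves with velocity close to $X$ reach a whole neighborhood of $\exp(X)$, and they call $\bbG$ pliable if every $X\in V_1$ is. They proved that pliability of $\bbG$ is equivalent to the Whitney extension property for $C^1_H$ curves, and that it implies the $C^1_H$-Lusin property.

The known negative results start from two particular groups. Speight \cite{Spe16} showed that the Lusin property fails in the Engel group, although every Lipschitz curve there agrees with some $C^1_H$ curve on a set of positive measure \cite{SZ25}. In the Cartan group $\bbF$, which is free of step 3 on 2 generators, Speight and Zimmerman \cite{SZ26a} constructed a nonconstant Lipschitz curve that is \emph{purely $C^1_H$ 1-unrectifiable}: its image meets that of every $C^1_H$ curve in an $\cH^1$-null set. They later showed that such examples lift through quotient maps, and so exist in all free groups of step at least 3 and rank at least 2 \cite{SZ26b}.

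In this paper we characterize each of these behaviors among all Carnot groups. For a subspace $W\subset V_1$, let $\bbG_W$ be the subgroup generated by $\exp(W)$. We call $X\in W$ \emph{pliable along $W$} if the $C^1_H$ curves in $\bbG$ whose velocity stays close to $X$, and equals $X$ at both ends, reach a neighborhood of $\exp(X)$ in $\bbG_W$ (Definition~\ref{d-pliable}). These curves are allowed to leave $\bbG_W$. For $W=V_1$ this is ordinary pliability. Our main result is the following.

\begin{theorem}\label{t-main}
For a Carnot group $\bbG$, the following are equivalent.
\begin{enumerate}
\item There is a nonconstant Lipschitz curve $\gamma\colon[0,1]\to\bbG$ whose image is purely $C^1_H$ 1-unrectifiable.
\item There is a Lipschitz curve $\gamma\colon[0,1]\to\bbG$ such that $\{t:\Gamma(t)=\gamma(t)\}$ has measure zero for every $C^1_H$ curve $\Gamma\colon[0,1]\to\bbG$.
\item Some nonzero subspace $W\subset V_1$ is spanned by vectors that are not pliable along $W$.
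\end{enumerate}
\end{theorem}

In particular, it is enough that the non-pliable vectors span $V_1$, and in rank 2 this is also necessary. The product of any two non-pliable groups, for instance two copies of the Engel group, satisfies (3) (Corollary~\ref{c-rank2}). In general one cannot restrict (3) to $W=V_1$. Moreover, having $\bbF$ as a quotient is not necessary, and having $\bbF$ as a subgroup is not sufficient (Examples~\ref{ex-eight} and~\ref{ex-five}).

The same method gives the converse of the Lusin theorem of Juillet and Sigalotti.

\begin{theorem}\label{t-lusin}
For a Carnot group $\bbG$, the following are equivalent.
\begin{enumerate}
\item $\bbG$ is pliable.
\item $\bbG$ has the $C^1_H$-Lusin property.
\item Every 1-rectifiable subset of $\bbG$ is $C^1_H$ 1-rectifiable.
\end{enumerate}
If they fail, then some Lipschitz curve contains a compact, purely $C^1_H$ 1-unrectifiable set of positive $\cH^1$-measure.
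\end{theorem}

Thus Lusin approximation and Whitney extension for curves hold in exactly the same Carnot groups. Up to step 4, the conditions in both theorems can be read off from the Lie brackets. Here $V_2$ and $V_3$ are the second and third layers.

\begin{theorem}\label{t-algebra}
Let $\bbG$ have step at most 4, and let $X\in V_1$.
\begin{enumerate}
\item $X$ is not pliable if and only if there is a nonzero $\lambda\in V_3^*$ such that
\begin{equation}\label{e-obstruction}
\lambda([Y,[Y,X]])>0\quad\text{for every }Y\in V_1\text{ with }\lambda([Y,V_2])\neq\{0\}.
\end{equation}
\item If $X\in W$, then $X$ is pliable along $W$ if and only if it is pliable in the group $\bbG_U$ for some subspace $U$ with $W\subset U\subset V_1$.
\end{enumerate}
\end{theorem}

Part (1) is false in step 5 (Example~\ref{ex-five}).

Our last result concerns the size of the intersections. A $C^1_H$ curve is \emph{regular} if its velocity never vanishes. In the free groups treated in \cite{SZ26a,SZ26b}, intersections with regular curves can be made finite.

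\begin{theorem}\label{t-finite}
Suppose $\bbG$ has $\bbF$ as a quotient. Then there is a bi-Lipschitz curve $\gamma\colon[0,1]\to\bbG$ such that $\gamma([0,1])\cap\Gamma([0,1])$ is finite for every regular $C^1_H$ curve $\Gamma\colon[0,1]\to\bbG$.
\end{theorem}

This property implies pure $C^1_H$ 1-unrectifiability. The number of points cannot be bounded, and regularity cannot be dropped (Remark~\ref{r-sharp}). We do not know whether such a curve exists in every group covered by Theorem~\ref{t-main}.

We now describe the proofs. As in \cite{Spe16,SZ26a}, we interrupt a horizontal segment by a small displacement that nearby $C^1_H$ curves cannot reproduce. In those papers the displacement comes from an explicit monotone quantity. We obtain it from non-pliability alone. The points reachable with velocity near $X$ form a semigroup, and non-pliability places $\exp(X)$ on the boundary of the \emph{closure} of this semigroup (Proposition~\ref{p-semigroup}). The obstruction is therefore stable under perturbation, and Baire's theorem places obstructions at arbitrarily small scales. Conversely, a curve in $\bbG_W$ can be approximated wherever its velocity is pliable along $W$. Theorem~\ref{t-finite} needs a separate construction, based on small triangular loops.

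The paper is arranged as follows. Section~\ref{s-prelim} fixes notation, and Section~\ref{s-reach} studies the semigroups above. Section~\ref{s-lusin} contains the positive and negative approximation results, from which Theorems~\ref{t-main} and~\ref{t-lusin} are deduced in Section~\ref{s-unrect}. Theorems~\ref{t-algebra} and~\ref{t-finite} are proved in Sections~\ref{s-algebra} and~\ref{s-finite}.

\section{Preliminaries}\label{s-prelim}

\subsection{Carnot groups}
A \emph{Carnot group} of step $\nu$ is a connected, simply connected Lie group $\bbG$ whose Lie algebra splits as $\mathfrak g=V_1\oplus\dots\oplus V_\nu$, where $[V_1,V_i]=V_{i+1}$, $V_\nu\neq\{0\}$, and $V_i=\{0\}$ for $i>\nu$. Its \emph{rank} is $\dim V_1$. See \cite{BLU07} for background.

We write $e$ for the identity. For $r\neq0$, the dilation $\delta_r$ is the automorphism that acts on $V_i$ as multiplication by $r^i$. A \emph{quotient} of $\bbG$ is a Carnot group onto which $\bbG$ maps by a Lie group homomorphism commuting with dilations. We fix an inner product on $V_1$ and write $d$ for the Carnot-Carath\'eodory metric, $\cH^1$ for the associated Hausdorff measure, and $m$ for Lebesgue measure on $\bbR$. The map $\pi\colon\bbG\to V_1$ that sends $\exp(\xi)$ to the $V_1$-component of $\xi$ is a 1-Lipschitz homomorphism.

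A subspace $W\subset V_1$ generates a Lie subalgebra $\mathfrak g_W$. The closed subgroup $\bbG_W=\exp(\mathfrak g_W)$ is a Carnot group with horizontal layer $W$.

\subsection{Horizontal curves and their endpoints}
A \emph{control} is a bounded measurable map $u\colon[a,b]\to V_1$, with $a<b$. Let $\gamma_u$ be the curve with $\gamma_u(a)=e$ whose velocity, left-translated to $e$, is $u$ almost everywhere. Put $\End(u)=\gamma_u(b)$, so that $\pi(\End(u))=\int_a^bu$. The Lipschitz curves in $\bbG$ are exactly the left translates $\gamma$ of the curves $\gamma_u$ \cite[Proposition~4.1]{Pan89}, and we write $\gamma'=u$. Such a curve is $C^1_H$ if $\gamma'$ is continuous.

We use the following standard facts.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} The endpoint of a concatenation of controls is the product of their endpoints. If $\End(u)=g$, then $(u\circ\varphi)\dot\varphi$ has endpoint $g$ for every increasing $C^1$ diffeomorphism $\varphi$ onto $[a,b]$. The controls $u(\cdot/r)$ for $r>0$, $-u$, and $u(a+b-\cdot)$ have endpoints $\delta_r(g)$, $\delta_{-1}(g)$, and $\delta_{-1}(g^{-1})$ respectively.
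\item\label{E2} If uniformly bounded controls $u_k$ converge to $u$ in $L^1$, then $\gamma_{u_k}\to\gamma_u$ uniformly.
\item\label{E3} The map $\End$ is smooth on $L^\infty([a,b],V_1)$. Its differential at $u$, right-translated to $e$, is $v\mapsto\int_a^b\Ad_{\gamma_u(t)}v(t)\,dt$ (see \cite[Section~2]{LMOPV16}).
\item\label{E4} Given a basis $\{Y_i\}$ of $V_1$, there are $N$ and $C$ such that each $g\in\bbG$ is a product of $N$ factors $\exp(t_jY_{i_j})$ with $|t_j|\leq Cd(e,g)$ (see \cite[Lemma~1.40]{FS82} and its proof, or \cite[Chapter~19]{BLU07}).
\end{enumerate}

\begin{remark}\label{r-join}
Traverse each factor in \ref{E4} with a speed that vanishes at both ends. This gives a continuous control $v$ on $[0,1]$ with $v(0)=v(1)=0$, $\End(v)=g$, and $|v|\leq C'd(e,g)$. By attaching affine pieces at the two ends, we see that the values $v(0)$, $v(1)$, and $\End(v)$ of a continuous control on $[0,1]$ can be prescribed arbitrarily.
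\end{remark}

\subsection{Rectifiability}
A set $E\subset\bbG$ is \emph{$C^1_H$ 1-rectifiable} if countably many $C^1_H$ curves cover $\cH^1$-almost all of it. It is \emph{purely $C^1_H$ 1-unrectifiable} if $\cH^1(E\cap\Gamma([0,1]))=0$ for each $C^1_H$ curve $\Gamma\colon[0,1]\to\bbG$. The group has the \emph{$C^1_H$-Lusin property} if, for each Lipschitz $\gamma\colon[0,1]\to\bbG$ and $\eta>0$, some $C^1_H$ curve $\Gamma$ satisfies $m\{t:\Gamma(t)\neq\gamma(t)\}<\eta$.

For a Lipschitz curve $\gamma$ and a measurable set $A$ of times,
\begin{equation}\label{e-area}
\cH^1(\gamma(A))=0\quad\Longleftrightarrow\quad\gamma'=0\text{ almost everywhere on }A.
\end{equation}
One implication follows from $\cH^1(\gamma(A))\leq\int_A|\gamma'|$, and the other from the Euclidean area formula for $\pi\circ\gamma$.

\subsection{Pliability}
In terms of controls, \cite[Definition~3.4]{JS17} says that $X\in V_1$ is \emph{pliable} if, for every $\epsilon>0$, the set
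\[
\{(\End(u),u(1)): u\in C([0,1],V_1),\ u(0)=X,\ |u-X|<\epsilon\}
\]
is a neighborhood of $(\exp(X),X)$ in $\bbG\times V_1$. We need a relative version.

\begin{definition}\label{d-pliable}
A control $u\colon[a,b]\to V_1$ is \emph{$(X,\epsilon)$-admissible} if it is continuous, $u(a)=u(b)=X$, and $|u-X|<\epsilon$ on $[a,b]$. Let $W\subset V_1$ be a subspace. A vector $X\in W$ is \emph{pliable along $W$} if, for every $\epsilon>0$, the set of endpoints of $(X,\epsilon)$-admissible controls on $[0,1]$ contains a neighborhood of $\exp(X)$ in $\bbG_W$.
\end{definition}

The zero vector is pliable along $W$ by Remark~\ref{r-join}. By \ref{E1}, $X$ is pliable along $W$ if and only if $-X$ is. If $\bbG_W$ is abelian, every vector in $W$ is pliable along $W$.

\section{Reachable Sets and Pliability Along a Subspace}\label{s-reach}

Throughout this section we fix a subspace $W\subset V_1$. We first record what pliability along $W$ provides, and then what its failure provides.

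\subsection{Prescribing the end velocities}
Consider the triples $(Y_0,Y_1,g)\in W\times W\times\bbG_W$ for which some continuous $v\colon[0,1]\to V_1$ satisfies
\[
v(0)=Y_0,\qquad v(1)=Y_1,\qquad \End(v)=g,\qquad |v-Y_0|<\epsilon.
\]
Let $\Omega_\epsilon$ be the interior of the set of these triples in $W\times W\times\bbG_W$.

\begin{lemma}\label{l-omega}
A vector $X\in W$ is pliable along $W$ if and only if $(X,X,\exp(X))\in\Omega_\epsilon$ for all $\epsilon>0$. In particular, these vectors form a Borel set, and pliability along $V_1$ is the same as pliability.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Suppose $X$ is pliable along $W$, and let $(Y_0,Y_1,g)$ be close to $(X,X,\exp(X))$. Let $v$ be affine from $Y_0$ to $X$ on $[0,\frac13]$, and affine from $X$ to $Y_1$ on $[\frac23,1]$. The endpoints $p_0,p_1$ of these two pieces lie in $\bbG_W$ and are close to $\exp(X/3)$. Hence $\delta_3(p_0^{-1}gp_1^{-1})\in\bbG_W$ is close to $\exp(X)$, so it is the endpoint of an $(X,\epsilon/2)$-admissible control $u$ on $[0,1]$. Setting $v(t)=u(3t-1)$ on $[\frac13,\frac23]$ gives the required control. The last two assertions follow from the first.
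\end{proof}

\subsection{The reachable semigroup}
Let $S_\epsilon(X)$ be the set of endpoints of all $(X,\epsilon)$-admissible controls, on intervals of any length. By \ref{E1} it is closed under products and under $\delta_r$ for $r>0$, and it contains $\exp(tX)$ for $t>0$. In this subsection, interiors and closures are taken in $\bbG_W$.

The next lemma adapts classical facts about attainable sets \cite{Kre74}, \cite[Chapter~3]{Jur97} to our class of controls. For related uses of such facts in Carnot groups, see \cite{BL21,JSS26}.

\begin{lemma}\label{l-krener}
Let $X\in W$ and $S=S_\epsilon(X)\cap\bbG_W$. Then $e\in\overline{\Int S}$ and $\Int\overline S=\Int S$.
\end{lemma}

\begin{proof}
For an $(X,\epsilon)$-admissible control $u$ with values in $W$, let $I(u)\subset\mathfrak g_W$ be the span of the spaces $\Ad_{\gamma_u(t)}W$. Choose $u$ so that $\dim I(u)$ is maximal, and put $g=\End(u)$. Appending another such control $v$ to $u$ cannot enlarge $I(u)$, so
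\[
\Ad_{\End(v)}W\subset\Ad_g^{-1}I(u).
\]
Approximating piecewise constant controls and using \ref{E2}, we find that $\Ad_g^{-1}I(u)$ contains
\[
e^{t_1\ad Y_1}\cdots e^{t_k\ad Y_k}Y
\]
whenever $t_i>0$, $Y,Y_i\in W$, and $|Y_i-X|<\epsilon$. This is a polynomial in the $t_i$. Its constant term is $Y$, and the coefficient of $t_1\cdots t_k$ is $[Y_1,[\dots,[Y_k,Y]\dots]]$. The permitted vectors $Y_i$ span $W$, so $I(u)=\mathfrak g_W$.

By \ref{E3} in $\bbG_W$, the differential of $\End$ at $u$ therefore maps the continuous $W$-valued controls that vanish at both ends onto $T_g\bbG_W$. Hence $g\in\Int S$. The points $\delta_r(g)\in\Int S$ tend to $e$ as $r\to0^+$, which proves the first claim.

Now let $p\in\Int\overline S$. By the first claim, there is a nonempty open set $O\subset S$ so close to $e$ that $O^{-1}p\subset\overline S$. Being open, $O^{-1}p$ meets $S$. Thus $p\in OS\subset\Int S$.
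\end{proof}

\begin{proposition}\label{p-semigroup}
A nonzero vector $X\in W$ is pliable along $W$ if and only if
\[
\exp(X)\in\Int\overline{S_\epsilon(X)\cap\bbG_W}\qquad\text{for every }\epsilon>0.
\]
\end{proposition}

\begin{proof}
Necessity is immediate. For sufficiency, fix $0<\epsilon<|X|/6$. By Lemma~\ref{l-krener}, every $g\in\bbG_W$ close enough to $\exp(X)$ is the endpoint of an $(X,\epsilon)$-admissible control $u$ on some interval $[0,T]$. We may also assume $|\pi(g)-X|<\epsilon$. Since $|\pi(g)-TX|\leq\epsilon T$, we get $|T-1||X|\leq\epsilon(1+T)$. Hence $T\leq3$ and $|T-1|\leq4\epsilon/|X|$.

The function $\varphi(t)=t+(T-1)(3t^2-2t^3)$ satisfies
\[
\dot\varphi(0)=\dot\varphi(1)=1,\qquad|\dot\varphi-1|\leq6\epsilon/|X|<1\quad\text{on }[0,1],
\]
and it maps $[0,1]$ onto $[0,T]$. So $(u\circ\varphi)\dot\varphi$ is an $(X,8\epsilon)$-admissible control on $[0,1]$ with endpoint $g$.
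\end{proof}

\begin{corollary}\label{c-obstacle}
Suppose $X\in W$ is not pliable along $W$. Then there is $\epsilon_X>0$ such that the closed set $\Sigma_X=\overline{S_{\epsilon_X}(X)\cap\bbG_W}$ has the following property. There are points $h\in\bbG_W$ arbitrarily close to $e$ with
\begin{equation}\label{e-obstacle}
\exp(\alpha X)\,h\exp(\beta X)\notin\Sigma_X\qquad\text{for all }\alpha,\beta\in[0,1].
\end{equation}
\end{corollary}

\begin{proof}
By Proposition~\ref{p-semigroup} and dilation invariance, we can choose $\epsilon_X$ so that $\exp(2X)\notin\Int\Sigma_X$. Thus $\exp(X)h\exp(X)\notin\Sigma_X$ for some $h\in\bbG_W$ arbitrarily close to $e$. This implies \eqref{e-obstacle}, because $\Sigma_X$ is a semigroup containing $\exp((1-\alpha)X)$ and $\exp((1-\beta)X)$.
\end{proof}

\section{Validity and Failure of Lusin Approximation}\label{s-lusin}

We again fix a subspace $W\subset V_1$. In this section we show that pliability along $W$ determines the directions in which curves in $\bbG_W$ can always be approximated by $C^1_H$ curves in $\bbG$.

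\subsection{Pliable directions}
For $W=V_1$ the following is the directional Lusin theorem of \cite{SZ25}. The proof follows the gap-filling scheme of \cite{JS17,SZ25}.

\begin{proposition}\label{p-positive}
Let $u\colon[0,1]\to W$ be a control, and let $B$ be the set of times $t$ at which $u(t)$ is pliable along $W$. For each $\eta>0$ there is a $C^1_H$ curve $\Gamma\colon[0,1]\to\bbG$ with
\[
m\{t\in B:\Gamma(t)\neq\gamma_u(t)\}<\eta.
\]
\end{proposition}

\begin{proof}
The set $B$ is measurable by Lemma~\ref{l-omega}, and we may assume $m(B)>0$. By the theorems of Lusin, Lebesgue, and Egorov, there is a nonempty compact set $K\subset B\cap(0,1)$ such that $m(B\setminus K)<\eta$, the restriction $u|_K$ is continuous, and
\begin{equation}\label{e-egorov}
\lim_{r\to0^+}\ \sup_{a\in K}\int_0^1|u(a+rt)-u(a)|\,dt=0.
\end{equation}
Let $(a_j,b_j)$ be the bounded components of $\bbR\setminus K$, and put
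\[
r_j=b_j-a_j,\qquad g_j=\delta_{1/r_j}\bigl(\gamma_u(a_j)^{-1}\gamma_u(b_j)\bigr)\in\bbG_W.
\]
Thus $g_j$ is the endpoint of $t\mapsto u(a_j+r_jt)$ on $[0,1]$. By Remark~\ref{r-join}, there are continuous controls $v_j\colon[0,1]\to V_1$ with $v_j(0)=u(a_j)$, $v_j(1)=u(b_j)$, and $\End(v_j)=g_j$. Choose $v_j$ so that $\omega_j=\sup|v_j-u(a_j)|$ is within $1/j$ of its infimum over such controls.

If there are infinitely many components, then $\omega_j\to0$. Indeed, $r_j\to0$, so every subsequence has a further subsequence along which $a_j$ and $b_j$ tend to some $t\in K$. Put $X=u(t)$. Along this subsequence, \eqref{e-egorov} and \ref{E2} give
\[
(u(a_j),u(b_j),g_j)\to(X,X,\exp(X)).
\]
By Lemma~\ref{l-omega}, these triples eventually lie in any given $\Omega_\epsilon$, and then $\omega_j<\epsilon+1/j$.

Define $v=u$ on $K$ and $v(t)=v_j((t-a_j)/r_j)$ on $(a_j,b_j)$. Extend $v$ by its boundary values to the rest of $[0,1]$. Since $u|_K$ is continuous and $\omega_j\to0$, the control $v$ is continuous. Let $\Gamma$ be the curve with $\Gamma'=v$ that agrees with $\gamma_u$ at $\min K$. Replacing $u$ by $v$ on finitely many of the intervals $(a_j,b_j)$ does not change $\gamma_u$ on $K$. Passing to the limit with \ref{E2}, we obtain $\Gamma=\gamma_u$ on $K$.
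\end{proof}

\subsection{Non-pliable directions}
Let $Y_1,\dots,Y_k$ be a basis of $W\neq\{0\}$, and put $D=\{\pm Y_1,\dots,\pm Y_k\}$. The set $\mathcal U$ of controls $u\colon[0,1]\to D$ is a complete metric space under the $L^1$ distance.

\begin{proposition}\label{p-negative}
There is a dense $G_\delta$ set of controls $u\in\mathcal U$ with the following property. If $X\in D$ is not pliable along $W$ and $\Gamma\colon[0,1]\to\bbG$ is a $C^1_H$ curve, then
\[
m\{t\in[0,1]:u(t)=X\text{ and }\Gamma(t)=\gamma_u(t)\}=0.
\]
\end{proposition}

\begin{proof}
For a compact interval $J\subset[0,1]$, let $J^-$ and $J^+$ be its closed first and last thirds. Say that $u\in\mathcal U$ \emph{blocks} $J$ if there is $X\in D$ such that
\begin{enumerate}[(i)]
\item $m\{t\in J:u(t)\neq X\}<m(J)/3$, and
\item either $X$ is pliable along $W$, or $\gamma_u(s)^{-1}\gamma_u(t)\notin\Sigma_X$ for all $(s,t)\in J^-\times J^+$.
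\end{enumerate}
This is an open condition on $u$, by \ref{E2} and because $\Sigma_X$ is closed. Let $\mathcal O_n$ be the set of controls that, for some $N\geq n$, block all of the intervals $[\frac{j-1}N,\frac jN]$ with $1\leq j\leq N$. Then $\mathcal O_n$ is open.

We claim that $\mathcal O_n$ is dense. It suffices to approximate a control that is constant on each of these intervals for some $N\geq n$. Let $J$ be one of them, and let $X$ be the value there. If $X$ is pliable along $W$, we change nothing. Otherwise take $h$ as in Corollary~\ref{c-obstacle}. By \ref{E4} in $\bbG_W$, the point $h$ is the endpoint of a $D$-valued control on an interval whose length tends to $0$ as $h\to e$. Substitute this control for $X$ on a short subinterval of the middle third of $J$. For $s\in J^-$ and $t\in J^+$, the new control $u$ satisfies
\[
\gamma_u(s)^{-1}\gamma_u(t)=\exp(\alpha X)\,h\exp(\beta X)
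\]
for some $\alpha,\beta\in[0,1]$. So $u$ blocks $J$ by \eqref{e-obstacle}. Since blocking $J$ depends only on $u|_J$, we can treat each interval separately, and the claim follows.

By Baire's theorem, $\bigcap_n\mathcal O_n$ is dense. Fix $u$ in this set, let $X$ and $\Gamma$ be as in the statement, and suppose that
\[
A=\{t:u(t)=X\text{ and }\Gamma(t)=\gamma_u(t)\}
\]
has positive measure. The Lipschitz maps $\pi\circ\Gamma$ and $\pi\circ\gamma_u$ agree on $A$, so their derivatives agree almost everywhere on $A$. After removing a null set, we have $\Gamma'=X$ on $A$.

Let $t_0\in A$ be a density point of $A$. It lies in arbitrarily short intervals blocked by $u$. Choose such an interval $J$ with $m(J\setminus A)<m(J)/3$ and $|\Gamma'-X|<\epsilon_X$ on $J$. The vector in (i) must then be $X$, and there are $s\in A\cap J^-$ and $t\in A\cap J^+$. The control $\Gamma'|_{[s,t]}$ is $(X,\epsilon_X)$-admissible, and its endpoint is $\gamma_u(s)^{-1}\gamma_u(t)\in\bbG_W$. This point therefore lies in $\Sigma_X$, contradicting (ii).
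\end{proof}

\section{Purely $C^1_H$ 1-Unrectifiable Lipschitz Curves}\label{s-unrect}

To pass from parametrized curves to their images, we use a localized form of \cite[Theorem~5.1]{SZ26a}. The argument is that of Speight and Zimmerman.

\begin{lemma}\label{l-transfer}
Let $\gamma\colon[0,1]\to\bbG$ be Lipschitz and let $B\subset[0,1]$ be compact. Suppose $m\{t\in B:\Gamma(t)=\gamma(t)\}=0$ for every $C^1_H$ curve $\Gamma\colon[0,1]\to\bbG$. Then $\gamma(B)$ is purely $C^1_H$ 1-unrectifiable.
\end{lemma}

\begin{proof}
Suppose $\cH^1(\gamma(B)\cap\Gamma([0,1]))>0$ for a $C^1_H$ curve $\Gamma$. The set $\{t\in(0,1):\Gamma'(t)\neq0\}$ is a countable union of compact intervals on which $\pi\circ\Gamma$, and hence $\Gamma$, is bi-Lipschitz. By \eqref{e-area}, one such interval $I$ satisfies $\cH^1(\gamma(B)\cap\Gamma(I))>0$. So $A=B\cap\gamma^{-1}(\Gamma(I))$ has positive measure.

The function $(\Gamma|_I)^{-1}\circ\gamma\colon A\to I$ is Lipschitz. By \cite[Theorem~3.1.16]{Fed69}, it agrees with a function $\varphi\in C^1(\bbR)$ on a set $A'\subset A$ of positive measure. Let $\chi\colon\bbR\to[0,1]$ be smooth and equal to the identity on $I$. Then $\Gamma\circ\chi\circ\varphi$ is a $C^1_H$ curve that equals $\gamma$ on $A'$, a contradiction.
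\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Assume (3), and choose a basis of $W$ consisting of vectors that are not pliable along $W$. Then no element of the corresponding set $D$ is pliable along $W$, so Proposition~\ref{p-negative} gives (2). A curve as in (2) is nonconstant, so (2) implies (1) by Lemma~\ref{l-transfer}.

Assume (1). After a left translation and a reparametrization with constant speed, we have $\gamma=\gamma_u$ with $u\neq0$ almost everywhere. Let $W$ be the smallest subspace of $V_1$ that contains $u(t)$ for almost every $t$. Then $W\neq\{0\}$. If $u(t)$ were pliable along $W$ on a set of positive measure, Proposition~\ref{p-positive} would give a $C^1_H$ curve agreeing with $\gamma$ on a set of positive measure. By \eqref{e-area}, this contradicts (1). Hence almost every value of $u$ is not pliable along $W$. By minimality of $W$, such vectors span $W$.
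\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-lusin}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are known from \cite{JS17}. The first is Proposition~\ref{p-positive} with $W=V_1$. For the second, note that Lipschitz maps from subsets of $\bbR$ into $\bbG$ extend to $\bbR$, since $\bbG$ is complete and geodesic. By (2), countably many $C^1_H$ curves cover almost all of any Lipschitz curve.

Now suppose that $X\in V_1$ is not pliable. Complete $X$ to a basis of $W=V_1$. By density, we may choose $u$ as in Proposition~\ref{p-negative} so that $u=X$ on a compact set $B$ of positive measure. The set $\gamma_u(B)$ has positive $\cH^1$-measure by \eqref{e-area}, and it is purely $C^1_H$ 1-unrectifiable by Lemma~\ref{l-transfer}. Thus (3) fails, and the last assertion holds.
\end{proof}

\begin{corollary}\label{c-rank2}
A Carnot group of rank 2 satisfies the conditions of Theorem~\ref{t-main} if and only if it has two linearly independent non-pliable vectors. A product of two non-pliable Carnot groups always satisfies them.
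\end{corollary}

\begin{proof}
If $\dim W=1$, then $\bbG_W$ is abelian and each $X\in W$ is pliable along $W$. So in rank 2 only $W=V_1$ can occur in (3). For the product, let $X_1$ and $X_2$ be non-pliable in the two factors. Projecting controls to the factors shows that all horizontal vectors of the form $(X_1,Y)$ or $(Y,X_2)$ are non-pliable. They span the horizontal layer.
\end{proof}

\section{Pliability in Groups of Step at Most Four}\label{s-algebra}

In this section we prove Theorem~\ref{t-algebra}. For $\lambda\in V_3^*$ and $A,B,C\in V_1$, write
\[
T(A,B,C)=\lambda([A,[B,C]]),\qquad K_\lambda=\{Y\in V_1:T(Y,\cdot,\cdot)=0\}.
\]
Condition \eqref{e-obstruction} says that $T(Y,Y,X)>0$ for all $Y\notin K_\lambda$. Taking $Y=X$ shows that it forces $X\in K_\lambda$. Note also that $K_\lambda\neq V_1$ if $\lambda\neq0$.

When $K_\lambda=\bbR X$, this is the second order sufficient condition for rigidity of a line from \cite{AS96}; see \cite[Section~3]{JS17}. For the related problem of semigroups generated by horizontal half-spaces, an algebraic criterion in step 3 was found by Le Donne and Moisala \cite{LM20}.

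\subsection{Two lemmas}
The first lemma holds in any step. Its use of time reversal is familiar from the theory of local controllability \cite{Sus87}.

\begin{lemma}\label{l-top}
Let $\bbG$ have step $\nu\geq2$, and suppose $X$ is pliable in $\bbG/\exp(V_\nu)$ but not in $\bbG$. Then $\nu$ is odd. Moreover, there are $\epsilon>0$ and a nonzero $\lambda\in V_\nu^*$ such that $\lambda\geq0$ on
\[
\mathcal C=\{z\in V_\nu:\exp(aX+z)\in S_\epsilon(X)\text{ for some }a>0\}.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{p-semigroup}, we can choose $\epsilon$ so that $S=S_\epsilon(X)$ has no point $\exp(aX)$ with $a>0$ in its interior. Since $V_\nu$ is central and $S$ is a dilation invariant semigroup, $\mathcal C$ is a convex cone.

By Lemma~\ref{l-krener}, there are points $g\in\Int S$ arbitrarily close to $e$. If $g$ is close enough, pliability in the quotient gives $g'\in S$ that equals $g^{-1}\exp(X)$ modulo $\exp(V_\nu)$. Then
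\[
gg'=\exp(X+z_0)\in\Int S\qquad\text{for some }z_0\in\mathcal C.
\]
We have $-z_0\notin\mathcal C$. Otherwise, multiplying by $\exp(aX-z_0)\in S$ would give $\exp((1+a)X)\in\Int S$. So $\mathcal C$ is a convex cone different from $V_\nu$, and it lies in a closed half-space $\{\lambda\geq0\}$.

Finally, reversing time in an admissible control gives an admissible control. By \ref{E1}, this shows $(-1)^{\nu+1}z_0\in\mathcal C$. Hence $\nu$ is odd.
\end{proof}

\begin{lemma}\label{l-identity}
Let $\lambda\in V_3^*$, and let $u$ be a control on $[0,L]$. Suppose $\pi\circ\gamma_u=k+y$, where $k\colon[0,L]\to K_\lambda$ and $y\colon[0,L]\to V_1$ are Lipschitz and $y(0)=y(L)=0$. Then the $V_3$-component $z$ of $\log\End(u)$ satisfies
\[
3\lambda(z)=\int_0^LT\bigl(y,y,\tfrac32\dot k+\dot y\bigr)\,dt.
\]
\end{lemma}

\begin{proof}
Let $x_i$ be the $V_i$-component of $\log\gamma_u$. The Baker-Campbell-Hausdorff formula gives
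\[
\dot x_1=u,\qquad\dot x_2=\tfrac12[x_1,u],\qquad\dot x_3=\tfrac12[x_2,u]+\tfrac1{12}[x_1,[x_1,u]].
\]
Hence the derivative of $\lambda(3x_3+\frac32[x_1,x_2])$ is $T(x_1,x_1,\dot x_1)$. Since $x_1(L)\in K_\lambda$, we get $3\lambda(z)=\int_0^LT(x_1,x_1,\dot x_1)$.

For $Z\in K_\lambda$, the Jacobi identity shows that the bilinear form $T(\cdot,\cdot,Z)$ is symmetric. In particular $T(y,k,\dot k)=T(k,y,\dot k)=0$, and so
\begin{align*}
T(x_1,x_1,\dot x_1)&=T(y,y,\dot k+\dot y)-T(y,\dot y,k)\\
&=T\bigl(y,y,\tfrac32\dot k+\dot y\bigr)-\tfrac12\tfrac{d}{dt}T(y,y,k).
\end{align*}
The last term integrates to zero.
\end{proof}

\subsection{The algebraic criterion}

\begin{proof}[Proof of Theorem~\ref{t-algebra}]
We divide the proof into three steps.

\medskip
\noindent\emph{Step 1: Suppose $\lambda\neq0$ satisfies \eqref{e-obstruction} and $X$ is pliable along $W$. Then $W\subset K_\lambda$, and $X$ is pliable along $W$ in the group $\bbG_{K_\lambda}$.}

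Let $u$ be $(X,\epsilon)$-admissible with endpoint $\exp(aX)$. Write $\pi\circ\gamma_u=k+y$ with $k\in K_\lambda$ and $y\in K_\lambda^\perp$. Since $X\in K_\lambda$, the function $y$ vanishes at both ends, and $\frac32\dot k+\dot y$ is within $\frac32\epsilon$ of $\frac32X$. The form $T(\cdot,\cdot,X)$ is positive definite on $K_\lambda^\perp$. So if $\epsilon$ is small, Lemma~\ref{l-identity} gives $0\geq c\int|y|^2$ for some $c>0$. Thus $u$ takes values in $K_\lambda$.

Next let $u$ be $(X,\epsilon)$-admissible with any endpoint $g\in\bbG_W$. For large $a$, pliability along $W$ gives $\delta_{1/a}(g)^{-1}\exp(X)\in S_\epsilon(X)$, and hence $g^{-1}\exp(aX)\in S_\epsilon(X)$. So $u$ extends to an admissible control with endpoint $\exp(aX)$, and again $u$ takes values in $K_\lambda$. In particular $\pi(g)\in K_\lambda$. The points $g$ in question fill a neighborhood of $\exp(X)$ in $\bbG_W$, so both claims follow.

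Taking $W=V_1$ shows that \eqref{e-obstruction} prevents pliability.

\medskip
\noindent\emph{Step 2: If $X$ is not pliable, then some $\lambda\neq0$ satisfies \eqref{e-obstruction}.}

Abelian groups are pliable. By Lemma~\ref{l-top}, so are groups of step 2, and a non-pliable vector in step 4 remains non-pliable in the quotient of step 3. We may therefore assume $\nu=3$. Take $\epsilon$ and $\lambda$ from Lemma~\ref{l-top}, and put $S=S_\epsilon(X)$.

By pliability in step 2 and dilation, for each $w\in V_2$ the set $S$ contains points
\[
g=\exp(aX+w+z),\qquad g'=\exp(a'X-w+z')
\]
with $a,a'>0$ and $z,z'\in V_3$. For $t>0$ it then contains
\[
g\exp(tX)g'=\exp\bigl((a+a'+t)X+z''+t[w,X]\bigr),
\]
where $z''\in V_3$ does not depend on $t$. Letting $t\to\infty$ gives $\lambda([w,X])\geq0$. As $w$ is arbitrary, $X\in K_\lambda$.

Consider the set of all pairs $(w,\lambda(z))$ for which $\exp(aX+w+z)\in S$ for some $a>0$. Since $X\in K_\lambda$, it is closed under addition. It is also closed under $(w,\zeta)\mapsto(r^2w,r^3\zeta)$ for $r>0$. Given such a pair $(w,\lambda(z))$, take $z'$ as above and add $n^2$ copies of $(-w/n^2,\lambda(z')/n^3)$. The first entry of the sum is zero, so $\lambda(z)+\lambda(z')/n\geq0$. Hence $\lambda(z)\geq0$ for every such pair.

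Let $y\colon[0,L]\to V_1$ be $C^1$ with $|\dot y|<\epsilon$, and suppose $y$ and $\dot y$ vanish at both ends. The control $X+\dot y$ is admissible. The previous paragraph and Lemma~\ref{l-identity}, with $k(t)=tX$, give $\int_0^LT(y,y,\frac32X+\dot y)\geq0$. It follows that
\begin{equation}\label{e-periodic}
\int_0^{2\pi}T\bigl(y,y,\tfrac32X+\dot y\bigr)\,dt\geq0
\end{equation}
for every $2\pi$-periodic $C^1$ map $y\colon\bbR\to V_1$ with $|\dot y|<\epsilon$. Indeed, we can place arbitrarily many periods of $y$ between a fixed initial piece and a fixed final piece.

Constant maps in \eqref{e-periodic} show that the symmetric form $T(\cdot,\cdot,X)$ is positive semidefinite. Suppose $T(Y,Y,X)=0$, so that $Y$ is in the kernel of this form. For small $A,B\in V_1$ and any $R\in\bbR$, take $y(t)=RY+A\cos t+B\sin t$. The integral in \eqref{e-periodic} is then an affine function of $R$. By the Jacobi identity, its slope is
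\[
2\pi T(Y,A,B)+\pi\bigl(T(A,Y,B)-T(B,Y,A)\bigr)=3\pi T(Y,A,B).
\]
This slope must vanish, so $Y\in K_\lambda$. This proves \eqref{e-obstruction} and completes part (1).

\medskip
\noindent\emph{Step 3: Proof of (2).}

If $X$ is pliable in $\bbG_U$ with $U\supset W$, it is clearly pliable along $W$. For the converse we use induction on the rank. If $X$ is pliable in $\bbG$, take $U=V_1$. Otherwise, Steps 1 and 2 show that $X$ is pliable along $W$ in $\bbG_{K_\lambda}$. This group has smaller rank and step at most 4, so the induction hypothesis applies.
\end{proof}

\subsection{Examples}
We use two facts from \cite{SZ26b}: quotient maps send pliable vectors to pliable vectors, and no nonzero vector is pliable in $\bbF$.

\begin{example}\label{ex-eight}
Let $V_1$ and $V_2$ be copies of $\bbR^3$, let $W=\bbR^2\times\{0\}\subset V_1$, and let $V_3$ be a copy of $W$. Put $J=\operatorname{diag}(1,1,\pm1)$. For $Y,Y'\in V_1$ and $w\in V_2$, define
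\[
[Y,Y']=Y\times Y',\qquad\langle a,[Y,w]\rangle=\langle J(Y\times a),w\rangle\quad\text{for all }a\in W.
\]
The Jacobi identity holds because each map $Y\mapsto J(Y\times a)$ has trace zero. We obtain two Carnot groups $\bbG^\pm$ of dimension 8, and in both $\bbG_W$ is isomorphic to $\bbF$. For $\lambda=\langle a,\cdot\rangle\neq0$ we have
\[
K_\lambda=\bbR a,\qquad T(Y,Y,a)=\langle J(Y\times a),Y\times a\rangle.
\]

In $\bbG^-$ this form is indefinite. By Theorem~\ref{t-algebra}, $\bbG^-$ is pliable even though it contains $\bbF$.

In $\bbG^+$ the non-pliable vectors are exactly the nonzero elements of $W$. They do not span $V_1$, so $\bbF$ is not a quotient of $\bbG^+$. By Theorem~\ref{t-algebra}(2), none of them is pliable along $W$. Hence $\bbG^+$ satisfies the conditions of Theorem~\ref{t-main}.
\end{example}

\begin{example}\label{ex-five}
The vector fields $X=x\partial_y+y^2\partial_z$ and $Y=\partial_x$ on $\bbR^3$ generate a stratified Lie algebra of step 5. The layers $V_2,\dots,V_5$ are spanned by $\partial_y$, $y\partial_z$, $x\partial_z$, and $\partial_z$ respectively. The corresponding group $\bbG$ acts on $\bbR^3$ from the right through the flows of these fields.

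The endpoint of a control with positive $X$-component sends the origin into $\{z\geq0\}$, whereas $\exp(X-t\partial_z)$ sends it to $(0,0,-t)$. So $X$ is not pliable. However, $K_\lambda=\bbR Y$ for every nonzero $\lambda\in V_3^*$, so \eqref{e-obstruction} fails for $X$. Thus Theorem~\ref{t-algebra}(1) does not extend to step 5.

The step 3 quotient of $\bbG$ is the Engel group, in which $Y$ is not pliable. By Corollary~\ref{c-rank2}, $\bbG$ satisfies the conditions of Theorem~\ref{t-main}. Since $\dim V_3=1$, no subgroup $\bbG_W$ has $\bbF$ as a quotient.
\end{example}

\section{A Curve with Finite Intersections}\label{s-finite}

We now prove Theorem~\ref{t-finite}. In the coordinates on $\bbF=\bbR^5$ used in \cite[Section~2]{SZ26a}, the horizontal lifts of a planar curve $(x,y)$ are the curves $(x,y,x_3,x_4,x_5)$ with
\begin{equation}\label{e-lift}
dx_3=-x\,dy,\qquad dx_4=\tfrac12x^2\,dy,\qquad dx_5=xy\,dy.
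\end{equation}
We identify $V_1$ with the Euclidean plane. For a planar Lipschitz curve $c$, let $\ell(c)$ be its length, let $A(c)$ be the signed area enclosed by $c$ and its chord, and put $[c]=\End(\dot c)\in\bbF$.

Suppose two planar curves $c$ and $\sigma$ start at the same point and $[c]=[\sigma]$. Then they end at the same point, and the three forms in \eqref{e-lift} have the same integrals along both. Modulo exact forms, these span the 1-forms with polynomial coefficients of degree at most 2. Hence
\begin{equation}\label{e-moments}
A(c)=A(\sigma)\qquad\text{and}\qquad\int_cy^2\,dx=\int_\sigma y^2\,dx
\end{equation}
in every system of Cartesian coordinates on the plane.

\subsection{Nearly straight curves}
Let $0<\theta\leq\frac1{10}$. A planar Lipschitz curve is \emph{$\theta$-straight} if its velocity lies almost everywhere in a single closed sector of angle $\theta$ with vertex $0$. Put
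\[
\Lambda_\theta=\{[\sigma]:\sigma\text{ is $\theta$-straight}\}.
\]
This set is invariant under inversion. It is also closed. Indeed, a $\theta$-straight curve is at most twice as long as its chord, so the Arzel\`a-Ascoli theorem applies to constant speed parametrizations. Both $\theta$-straightness and the integrals of the forms in \eqref{e-lift} pass to uniform limits of uniformly Lipschitz curves.

Given Cartesian coordinates, we denote the initial and final points of $c$ by $(x_0,y_0)$ and $(x_1,y_1)$, and we put $H=\max\{|y_0|,|y_1|\}$. The second part of the next lemma is a quantitative form of the monotonicity used in \cite{Spe16,SZ26a}.

\begin{lemma}\label{l-tests}
Suppose $[c]\in\Lambda_\theta$. Then $|A(c)|\leq\ell(c)^2\tan\theta$. Moreover, $\int_cy^2\,dx\geq H^3$ in any Cartesian coordinates in which $x_1-x_0>20H$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a $\theta$-straight curve with $[\sigma]=[c]$ and the same endpoints as $c$. Either $\sigma$ is constant, or it traces a graph over its chord with slope at most $\tan\theta$. The first claim follows from \eqref{e-moments}.

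If $x_1-x_0>20H$, the chord makes an angle less than $\frac1{10}$ with the $x$-axis. So $\sigma$ traces a graph over $[x_0,x_1]$ from left to right, with slope at most $\tan\frac15<\frac13$. Integrating from an endpoint at which $|y|=H$ gives
\[
\int_\sigma y^2\,dx\geq\int_0^{3H}\bigl(H-\tfrac t3\bigr)^2\,dt=H^3.\qedhere
\]
\end{proof}

\subsection{Modification of segments}
Polygons will be parametrized curves, and they may intersect themselves. A \emph{subarc} is the restriction to a compact interval of parameters. Inclusions between subarcs and edges refer to these intervals.

\begin{construction}\label{c-loop}
Let $q$ be an interior point of a directed segment. Take positively oriented Cartesian coordinates with origin $q$ in which the segment runs along the $x$-axis from left to right. To \emph{insert a loop of size $r$ at $q$} is to stop at $q$, traverse the triangle
\[
(0,0)\to(r,r)\to(-r,r)\to(0,0),
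\]
and then continue along the segment. The loop has length less than $5r$, and at each new vertex the two edges meet at $45^\circ$ or $135^\circ$.
\end{construction}

Call a curve $c$ \emph{flat} if it is not a segment and, in some positively oriented Cartesian coordinates, the following hold.
\begin{itemize}
\item $c$ is a subarc of a polygon made of three consecutive parts: a segment of slope $\pm1$; a segment running from left to right along the $x$-axis, with at most one loop inserted; and another segment of slope $\pm1$.
\item $x_1-x_0>20H$.
\end{itemize}

\begin{lemma}\label{l-flat}
If $c$ is flat, then $[c]\notin\Lambda_{1/10}$.
\end{lemma}

\begin{proof}
The curve $c$ meets the $x$-axis. Otherwise it would lie in the loop or in one slanted segment, which would give $|x_1-x_0|\leq2H$. Cut $c$ at the first and last times at which it is on the axis.

The three sides of a loop contribute $\frac13r^3$, $-2r^3$, and $\frac13r^3$ to $\int y^2\,dx$. So the middle piece of $c$ contributes $-\frac43r^3$ if it contains the loop, and $0$ otherwise. Each outer piece, if nontrivial, joins the axis to an endpoint of $c$, along a slanted segment or along the loop. It contributes at most $\frac13H^3$. This is clear if the piece is a single segment. If its other end is on the top side, the contribution is at most $\frac13r^3$ and $r\leq H$. If it contains the whole top side, the contribution is negative.

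Thus $\int_cy^2\,dx\leq\frac23H^3<H^3$ when $H>0$. When $H=0$, the curve $c$ contains the loop because it is not a segment, so $\int_cy^2\,dx<0$. In both cases Lemma~\ref{l-tests} applies.
\end{proof}

Let $M$ be the $x$-axis with a loop of size 1 inserted at the origin. Its edges are two rays and three segments.

\begin{lemma}\label{l-model}
There are $\theta\in(0,\frac1{10}]$ and $\kappa\in(0,1)$ such that each nontrivial subarc $c$ of $M$ satisfies
\begin{equation}\label{e-good}
d(e,[c])>\kappa\,\ell(c),\qquad\text{and}\qquad[c]\notin\Lambda_\theta\ \text{ unless $c$ lies in one edge.}
\end{equation}
\end{lemma}

\begin{proof}
We first check that $A(c)>0$ unless $c$ lies in one edge. If $c$ lies in the loop, then $c$ and its chord bound a convex polygon counterclockwise. Otherwise, one endpoint of $c$ lies on a ray at a distance $a>0$ from the origin. Let $b\geq0$ be the height of the other endpoint, and let $w$ be the length of the part of $c$ on the top side. Integrating $x\,dy-y\,dx$ gives $2A(c)=w+ab$. This is positive unless $c$ lies in that ray.

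Suppose no $\theta$ works. Then there are subarcs $c_k$, none lying in one edge, with $[c_k]\in\Lambda_{\theta_k}$ and $\theta_k\to0$. By Lemmas~\ref{l-tests} and~\ref{l-flat}, we have $A(c_k)/\ell(c_k)^2\to0$ and no $c_k$ is flat. Every subarc $c$ of $M$ has $H\leq1$ and $x_1-x_0\geq\ell(c)-7$. Hence $\ell(c_k)\leq27$. Since each $c_k$ contains a vertex, we may assume that the $c_k$ converge to a subarc $c$. Then $A(c)=0$, so $c$ lies in one edge.

If $c$ is nontrivial, then for large $k$ the arc $c_k$ consists of a part of this edge, of length bounded below, and one or two pieces of adjacent edges whose lengths tend to zero. Taking the $x$-axis along this edge shows that $c_k$ is eventually flat. If $c$ is a point, then $c_k$ eventually consists of two segments of lengths $a_k\geq b_k>0$, and $A(c_k)=a_kb_k/\sqrt8$. Hence $b_k/a_k\to0$, and again $c_k$ is eventually flat. Both cases are impossible, so $\theta$ exists.

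To find $\kappa$, note that $d(e,[c])$ is at least the length of the chord of $c$. This is at least $\ell(c)/3$ if $c$ lies in one edge, if $\ell(c)\leq1$, or if $\ell(c)\geq20$. The remaining subarcs belong to the compact family of subarcs that contain a vertex and have length in $[1,20]$. On this family $[c]\neq e$, since either $A(c)>0$ or $c$ is a segment. So $d(e,[c])$ has a positive lower bound there.
\end{proof}

Fix these $\theta$ and $\kappa$. Rotations and dilations of the plane induce automorphisms of $\bbF$ that preserve $\Lambda_\theta$ and scale $d$ in the same way as length. So Lemma~\ref{l-model} holds for any line with a loop of any size inserted.

Call a finite polygon \emph{good} if consecutive edges meet at $45^\circ$ or $135^\circ$ and every nontrivial subarc satisfies \eqref{e-good}. A segment is good.

\begin{proposition}\label{p-insert}
Let $P$ be a good polygon and let $E$ be one of its edges. For all small $r>0$, inserting a loop of size $r$ at the midpoint of $E$ produces a good polygon.
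\end{proposition}

\begin{proof}
In the coordinates of Construction~\ref{c-loop}, let $E$ run from $(-a,0)$ to $(a,0)$. Fix $0<b<a/100$ smaller than the length of every edge. Let $E^+$ be the subarc of $P$ formed by $E$ and a piece of length $b$ of each edge adjacent to $E$. Assume $r<b$.

Let $c$ be a nontrivial subarc of the new polygon. Let $\widehat c$ be the subarc of $P$ obtained by deleting the part of $c$ in the loop. If nothing is deleted, then \eqref{e-good} holds because $P$ is good. If $\widehat c\subset E$, it holds by Lemma~\ref{l-model}.

In the remaining case $\widehat c$ contains one of the two halves of $E$. We have $[c]=ghg'$ and $[\widehat c\,]=gg'$, where $d(e,h)\leq5r$ and $g,g'$ lie in a compact set depending only on $P$. Therefore
\begin{equation}\label{e-perturb}
d([c],[\widehat c\,])\to0\quad\text{and}\quad\ell(c)-\ell(\widehat c\,)\to0\qquad\text{as }r\to0,
\end{equation}
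uniformly in $c$. The subarcs of $P$ that contain a half of $E$ form a compact family. So the strict inequality in \eqref{e-good} passes from $\widehat c$ to $c$ when $r$ is small.

It remains to show $[c]\notin\Lambda_\theta$. If $\widehat c\subset E^+$, then $H\leq b$ and $x_1-x_0\geq a-2b>20H$. So $c$ is flat and Lemma~\ref{l-flat} applies. Otherwise, $\widehat c$ contains a half of $E$ together with the adjoining piece of length $b$. Such subarcs of $P$ form a compact family, and none lies in one edge. Hence the points $[\widehat c\,]$ stay a positive distance from the closed set $\Lambda_\theta$, and \eqref{e-perturb} completes the proof.
\end{proof}

\subsection{The limit curve}

\begin{proposition}\label{p-limit}
There is a bi-Lipschitz curve $\gamma\colon[0,1]\to\bbF$ with $\gamma(0)=e$ such that $\gamma(s)^{-1}\gamma(t)\notin\Lambda_\theta$ whenever $s\neq t$. In particular, a horizontal lift of a $\theta$-straight curve contains at most one point of $\gamma([0,1])$.
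\end{proposition}

\begin{proof}
We define good polygons $P_n$ with $1\leq\ell(P_n)<2$, starting from a unit segment $P_1$. Let $\gamma_n\colon[0,1]\to\bbF$ be the constant speed lift of $P_n$ starting at $e$, and let $\mu_n$ be the length of a longest edge of $P_n$. Put $\rho_0=1$.

Suppose $P_n$ has been defined. The set $Q_n=\{(s,t)\in[0,1]^2:t-s\geq2\mu_n\}$ is compact, and $\gamma_n(s)^{-1}\gamma_n(t)\notin\Lambda_\theta$ on $Q_n$ because $P_n$ is good. Choose $0<\rho_n\leq\rho_{n-1}/2$ so that the same is true of every curve within uniform distance $\rho_n$ of $\gamma_n$. Form $P_{n+1}$ by inserting a loop of size $r\leq\mu_n/4$ at the midpoint of a longest edge. By Proposition~\ref{p-insert} and \ref{E2}, we can take $r$ so small that $P_{n+1}$ is good, $\ell(P_{n+1})<2$, and $\sup_td(\gamma_{n+1}(t),\gamma_n(t))\leq\rho_n/2$.

Each step replaces a longest edge by edges at most half as long, so $\mu_n\to0$. The curves $\gamma_n$ converge uniformly to a curve $\gamma$ within distance $\rho_n$ of $\gamma_n$ for every $n$. Each pair $s<t$ lies in some $Q_n$, so $\gamma(s)^{-1}\gamma(t)\notin\Lambda_\theta$. The case $s>t$ follows by inversion. Finally, \eqref{e-good} and $1\leq\ell(P_n)<2$ give in the limit
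\[
\kappa|t-s|\leq d(\gamma(s),\gamma(t))\leq2|t-s|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-finite}]
Let $\Phi\colon\bbG\to\bbF$ be the quotient map, and let $\gamma_0$ be the curve from Proposition~\ref{p-limit}. Choose a plane $W\subset V_1$ that $d\Phi$ maps isomorphically onto the horizontal layer of $\bbF$. Lifting the control of $\gamma_0$ to $W$ gives a Lipschitz curve $\gamma$ in $\bbG_W$ with $\Phi\circ\gamma=\gamma_0$. It is bi-Lipschitz because $\Phi$ is Lipschitz.

Suppose a regular $C^1_H$ curve $\Gamma$ meets $\gamma([0,1])$ at infinitely many times, and let $t_0$ be an accumulation point of these times. At each of them, and hence at $t_0$, the map $\pi\circ\Gamma$ takes its value in $W$. Thus $\Gamma'(t_0)\in W\setminus\{0\}$, and so $(\Phi\circ\Gamma)'(t_0)\neq0$. Near $t_0$, the curve $\Phi\circ\Gamma$ is therefore injective and is a lift of a $\theta$-straight curve. It passes through infinitely many points of $\gamma_0([0,1])$ there, contradicting Proposition~\ref{p-limit}.
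\end{proof}

\begin{remark}\label{r-sharp}
An arbitrary $C^1_H$ curve $\Gamma$ meets the curve of Theorem~\ref{t-finite} in only countably many points outside $\Gamma(\{\Gamma'=0\})$. By \eqref{e-area}, the theorem therefore implies pure $C^1_H$ 1-unrectifiability. It is sharp in two respects.

First, in rank at least 2 every finite set lies on a regular $C^1_H$ curve. Fix $X\neq0$, and let $R$ be the semigroup of endpoints of nowhere vanishing continuous controls that equal $X$ at both ends. It is dense by \ref{E2}, and it contains a nonempty open set $O$ by Lemma~\ref{l-krener}. For each $g\in\bbG$ the set $O^{-1}g$ meets $R$, so $R=\bbG$. Concatenating such controls, we can visit any finite list of points.

Second, let $\gamma$ be any Lipschitz curve and let $K\subset[0,1]$ be a compact null set, which we may assume contains $0$ and $1$. Then $\gamma(K)$ lies on a $C^1_H$ curve. Indeed, let $r_j$ be the lengths of the components of $[0,1]\setminus K$, and choose a summable sequence $r_j'\geq r_j$ with $r_j/r_j'\to0$. Slow $\gamma$ down so that the $j$th component has length $r_j'$. By Remark~\ref{r-join}, we can replace the control there by a continuous one that has the same endpoint, vanishes at both ends, and is bounded by $Cr_j/r_j'$. Setting the control to zero on the remaining null set makes it continuous. As in the proof of Proposition~\ref{p-positive}, the resulting curve contains $\gamma(K)$. So without regularity, the intersection in Theorem~\ref{t-finite} can have Hausdorff dimension 1.
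\end{remark}

\end{document}
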